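\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\rw}{\mathrm{(rw)}}
\newcommand{\un}{\mathrm{(u)}}
\newcommand{\no}{\mathrm{(n)}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sharp conditions for the convergence of graph Laplacians\\ on random neighborhood graphs}
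\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a neighborhood graph of scale $h$ on $n$ points sampled from an $m$-dimensional submanifold. Its random walk, unnormalized and normalized Laplacians are known to converge pointwise if $nh^{m+2q}/\log n\to\infty$, where $q=1$ for the first two and $q=2$ for the third. We find necessary and sufficient conditions, for arbitrary sequences $h\to0$ and all of the usual data-dependent weights. Convergence in probability is equivalent to $nh^{m+2q}\to\infty$. Almost sure convergence is equivalent to a series criterion, which holds whenever $nh^{m+2q}/\log\log n\to\infty$. The classical condition is the exact one for uniform convergence. In particular the normalized Laplacian needs larger neighborhoods than the other two, even when all three have the same limit. We also determine the almost sure upper limit of the error and the limit law of the fluctuations. The pointwise results require only the derivatives which appear in the limit, and only at the point considered.
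\end{abstract}

\section{Introduction}

Graph Laplacians of point clouds are a basic tool in clustering, semi-supervised learning and dimensionality reduction. Their use rests on the fact that they approximate a differential operator on the submanifold which carries the data. For this the neighborhood size $h$ has to tend to zero as the sample size $n$ grows, but not too fast. Since a small $h$ gives a sparse graph and a small bias, one would like to know exactly how small it may be.

Pointwise convergence for the Gaussian kernel and the uniform measure was proved by \citet{BN}. \citet{HAL} treated the three usual graph Laplacians for general densities, with the data-dependent weights of \citet{CL}, which involve a parameter $\lambda\in\R$. On a submanifold of dimension $m$ they obtained almost sure convergence of the random walk and the unnormalized Laplacian if $nh^{m+2}/\log n\to\infty$, and of the normalized Laplacian if $nh^{m+4}/\log n\to\infty$. For $\lambda=0$ they could drop the logarithm for convergence in probability of the first two.

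Later work improved the bias and weakened the hypotheses. For smooth data the bias is $O(h^2)$, see \citet{Sin} and, for $\lambda=1$, \citet{CW}. \citet{THJ} allowed compactly supported kernels of bounded variation, under the same two conditions on $h$. For the unnormalized Laplacian with $\lambda=0$, \citet{CG} gave concentration bounds for non-smooth kernels, and \citet{GNT} proved uniform convergence for kernels of bounded variation with a moment of order $m+3$.

Finer results are known when the estimator is a sum of independent terms or a ratio of two such sums. \citet{GK} proved central limit theorems and almost sure rates for the unnormalized Laplacian with $\lambda=0$, the Gaussian kernel and the uniform measure. \citet{ART} extended the central limit theorem to general kernels, and \citet{BP} gave Berry--Esseen bounds for kernel smoothing and kernel regression on compact manifolds. The models for our criteria come from density estimation: \citet{Deh} and \citet{DP} for pointwise consistency, \citet{Hall} for the iterated logarithm, and \citet{Sil} for uniform consistency of derivatives. We claim no novelty for the central limit theorem or the law of the iterated logarithm in these linear cases.

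For $\lambda\neq0$, and for the normalized Laplacian with any $\lambda$, each term of the estimator depends on the whole sample through the degrees. The earlier proofs bound all degrees simultaneously. This costs a factor $\log n$, and it does not show whether the exponent $m+4$ is needed. In this paper we instead compute the contribution of the degrees to the fluctuations. This leads to necessary and sufficient conditions for convergence in probability, almost sure convergence and uniform convergence of all three Laplacians. To our knowledge no necessary condition was known in the nonlinear cases, and the almost sure criterion for arbitrary sequences $h_n$ is new even in the linear case.

Section~\ref{sec:graphs} defines the graph Laplacians and their limits. Section~\ref{sec:main} states and discusses the main result, and Section~\ref{sec:ill} illustrates it. Section~\ref{sec:proof} contains the assumptions and the proofs, together with slightly stronger statements. The inequalities which we quote and two technical proofs are collected in the appendices.

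\section{Graph Laplacians on Random Neighborhood Graphs}\label{sec:graphs}

\subsection{The Three Graph Laplacians}

Let $M\subset\R^d$ be a submanifold of dimension $m\ge1$, and let $P$ be a probability measure on $M$ with density $p$ with respect to the volume. Let $X_1,X_2,\dots$ be i.i.d.\ with law $P$, and let $P_n$ be the empirical measure of the first $n$ points. For a kernel $k:\R_+\to\R_+$ put
\[
k_h(y,z)=h^{-m}k\big(\norm{y-z}^2/h^2\big),\qquad (A_n\phi)(y)=\int k_h(y,z)\phi(z)\,P_n(dz).
\]
Fix $\lambda\in\R$ and define
\[
d_n=A_n1,\qquad w_n=d_n^{-\lambda},\qquad e_n=A_nw_n,\qquad v_n=(w_n/e_n)^{1/2}.
\]
The edge between $y$ and $z$ has weight $w_n(y)k_h(y,z)w_n(z)$, so the degree function of the weighted graph is $w_ne_n$. With $g=f(x)-f$, the extended graph Laplacians of \citet{HAL} at $x\in M$ are
\begin{align*}
&\text{random walk:}&\Delta^{\rw}_{h,n}f(x)&=h^{-2}\,A_n(gw_n)(x)/e_n(x),\\
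&\text{unnormalized:}&\Delta^{\un}_{h,n}f(x)&=h^{-2}\,w_n(x)\,A_n(gw_n)(x),\\
&\text{normalized:}&\Delta^{\no}_{h,n}f(x)&=h^{-2}\big(f(x)-v_n(x)\,A_n(fv_n)(x)\big).
\end{align*}
Terms with $k_h=0$ are omitted. If $x$ has no neighbor, or if a degree in one of the remaining terms vanishes, we give the Laplacian the value $0$. Replacing $P_n$ by $P$ defines the operator $A$, the functions $\bar d,\bar w,\bar e,\bar v$, and the continuous operators $\Delta^{\rw}_h,\Delta^{\un}_h,\Delta^{\no}_h$.

\subsection{The Limit Operators}

Let $s=2(1-\lambda)$ and $\Delta_sf=\Delta_Mf+\frac sp\inner{\nabla p,\nabla f}$, where $\Delta_M$ is the Laplace--Beltrami operator. Put $C_1=\int_{\R^m}k(\norm u^2)\,du$ and $C_2=\int_{\R^m}k(\norm u^2)u_1^2\,du$. The limits identified by \citet{HAL} are
\[
\cL^{\rw}f=-\frac{C_2}{2C_1}\Delta_sf,\qquad
\cL^{\un}f=-\frac{C_2}{2C_1^{2\lambda}}\,p^{1-2\lambda}\Delta_sf,\qquad
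\cL^{\no}f=-\frac{C_2}{2C_1}\,p^{\frac12-\lambda}\Delta_s\big(p^{\lambda-\frac12}f\big).
\]
From now on $\Delta_{h,n}$, $\Delta_h$ and $\cL$ refer to any one of the three cases, and
\[
q=1\ \text{ for (rw) and (u)},\qquad q=2\ \text{ for (n)}.
\]

\section{Exact Conditions for the Limit of the Graph Laplacians}\label{sec:main}

For a deterministic sequence $h=h_n\to0$, not necessarily monotone, define
\[
a_n=nh_n^{m+2q},\qquad
\Gamma=\inf\Big\{c>0:\ \sum_{j\ge0}\exp\Big(-c\min_{2^j\le n<2^{j+1}}a_n\Big)<\infty\Big\}\in[0,\infty].
\]
Let $K(u)=k(\norm u^2)/C_1$ on $\R^m$, with convolution powers $K^{*j}$, and set
\[
V_1=\int u_1^2\Big(K-\frac\lambda2K^{*2}\Big)^2du,\qquad
V_2=\frac14\int\big((1-\lambda)K-K^{*2}+\lambda K^{*3}\big)^2du.
\]
Both constants are positive for every $\lambda$. Indeed, the Fourier transform of $K$ takes all values in $(0,1]$, so no non-zero polynomial in it vanishes identically. The asymptotic variance $\sigma^2$ at $x$ is, in the three cases,
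\begin{equation}\label{eq:sigma}
\sigma_{\rw}^2=V_1\frac{\norm{\nabla f(x)}^2}{p(x)},\qquad
\sigma_{\un}^2=(C_1p(x))^{2-4\lambda}\sigma_{\rw}^2,\qquad
\sigma_{\no}^2=V_2\frac{f(x)^2}{p(x)}.
\end{equation}
The next statement collects Theorems~\ref{th:weak}, \ref{th:strong} and~\ref{th:uniform}.

\begin{mainresult}
Let the standard assumptions of Section~\ref{sec:ass} hold at $x\in M\setminus\partial M$, and let $\lambda\in\R$ and $h_n\to0$. The convergence $\Delta_{h,n}f(x)\to\cL f(x)$ holds for all bounded $f$ which are twice differentiable at $x$
\begin{align*}
&\text{in probability}&&\text{if and only if}\quad a_n\to\infty,\\
&\text{almost surely}&&\text{if and only if}\quad \Gamma=0.
\end{align*}
On a compact set as in Assumption~\ref{ass:unif}, it holds for all bounded $C^2$ functions
\[
\text{uniformly (in probability or almost surely)}\quad\text{if and only if}\quad a_n/\log n\to\infty.
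\]
Moreover, if $a_n\to\infty$ and $\sigma>0$, then
\[
\limsup_{n\to\infty}\big|\Delta_{h,n}f(x)-\cL f(x)\big|=\sigma\sqrt{2\Gamma}\qquad\text{almost surely},
\]
and if $nh^m\to\infty$, then $\sqrt{a_n}\,\big(\Delta_{h,n}f(x)-\Delta_hf(x)\big)$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{mainresult}

The condition $\Gamma=0$ resembles the criterion of \citet{Pro} for the strong law of large numbers. It holds whenever
\[
nh^{m+2q}/\log\log n\to\infty.
\]
If $a_n$ is non-decreasing, the two conditions are equivalent, because the terms of a convergent monotone series are $o(1/j)$. So the factor $\log n$ in the theorem of \citet{HAL} is not needed at a point, while their conditions are exactly those for uniform convergence.

The exponent $m+4$ cannot be lowered for any kernel or any $\lambda$. Formula \eqref{eq:sigma} shows the reason. The noise of the first two Laplacians is proportional to $\nabla f(x)$. The normalized Laplacian differentiates the random degree twice, and its noise is proportional to $f(x)$ itself.

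For compactly supported kernels, the setting of \citet{HAL}, the standard assumptions concern only the kernel and the behavior of $M$ and $p$ at $x$. They place no restriction on $h_n$. Kernels with unbounded support are also covered; a non-increasing kernel needs only $C_2<\infty$. For these we assume that $P$ is regular at all points of $M$ and that $nh^m/\log n\to\infty$. The latter follows from each of the three criteria, so it restricts only their necessity. Section~\ref{sec:sparse} shows that it cannot simply be deleted.

The criteria concern the operator. We do not determine the threshold for an individual function with $\sigma=0$, and we do not treat points of $\partial M$.

\section{Illustration of the Results}\label{sec:ill}

\subsection{Equal Limits and Different Thresholds}

For $\lambda=1/2$ the three limit operators coincide. Take $h=n^{-1/(m+3)}$. The random walk and the unnormalized Laplacian then converge almost surely. At every point with $f(x)\ne0$ the normalized Laplacian has Gaussian fluctuations of the diverging order $n^{1/(2m+6)}$. This happens even if both $p$ and $f$ are constant.

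\subsection{Neighborhood Sizes Near the Threshold and Rates}

If $a_n=b\log\log n$, then $\Gamma=1/b$. The error tends to zero in probability, but its upper limit is $\sigma\sqrt{2/b}$ almost surely. If $a_n=(\log\log n)^2$, there is almost sure convergence at each point but no uniform convergence. For irregular sequences the series is needed: let $a_n=i$ when $\log_2n=2^{2^i}$, and $a_n=\log n$ otherwise. Then $\Gamma=0$, although $\liminf a_n/\log\log n=0$.

For smooth data the bias is $O(h^2)$ by Theorem~\ref{th:bias}. The choice $h=(\log\log n/n)^{1/(m+2q+4)}$ in Theorem~\ref{th:strong}(iii) then gives
\[
\big|\Delta_{h,n}f(x)-\cL f(x)\big|=O\Big((\log\log n/n)^{\frac2{m+2q+4}}\Big)\qquad\text{almost surely}.
\]
If $\sigma>0$, the stochastic part of the error has exactly this order along a subsequence.

\subsection{Kernels with Unbounded Support}\label{sec:sparse}

The tail of a kernel can act as a second, larger neighborhood. We use this to construct an unnormalized Laplacian which is consistent although $nh_n^m\to0$.

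Let $P$ be uniform on a sphere, $\lambda=1/4$, $k^\circ=\one_{(0,1]}$ and $h_n^\circ=n^{-1/(m+3)}$. Put $R_0=1$ and $h_n=h_n^\circ/R_n$. Choose $R_n\ge10e^nR_{n-1}$ recursively, so large that with probability at least $1-n^{-2}$ all mutual distances of $x,X_1,\dots,X_n$ exceed $R_{n-1}h_n$. Define
\[
k(t)=\delta k^\circ(t)+\sum_{i\ge1}R_i^{-m-4}\,k^\circ(t/R_i^2),\qquad\delta>0.
\]
Almost surely, for large $n$, we have $k_{h_n}=R_n^{-4}\big(k^\circ_{h_n^\circ}+O(ne^{-n})\big)$ on these points. The degrees for $(k^\circ,h_n^\circ)$ are eventually bounded above and below, by Lemma~\ref{le:vc}. The unnormalized Laplacian is homogeneous of degree $1-2\lambda=1/2$ in the scaled kernel, and $h_n^{-2}=R_n^2(h_n^\circ)^{-2}$. Hence the Laplacians for $(k,h_n)$ and $(k^\circ,h_n^\circ)$ differ by $o(1)$. The second converges almost surely to the operator $\cL^{\un}$ of $k^\circ$. This is also the operator $\cL^{\un}$ of $k$ if
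\[
\Big(\delta+\sum_{i\ge1}R_i^{-2}\Big)^2=\delta+\sum_{i\ge1}R_i^{-4},
\]
and this equation has a solution $\delta\in(1/2,1)$ by the intermediate value theorem.

\section{Proof of the Main Result}\label{sec:continuum}\label{sec:proof}

We first find the limit of $\Delta_h$, which is the bias part. In the variance part we write $\Delta_{h,n}f(x)-\Delta_hf(x)$ as a sum of independent terms plus a remainder with small moments of all orders. The three criteria are then derived from this representation.

\subsection{Notations and Assumptions}\label{sec:ass}

We write $B(y,\rho)$ for the closed Euclidean ball and $\omega_m$ for the volume of the unit ball of $\R^m$. We put $N=nh^m$, and $c,C$ denote positive constants independent of $n$ and $h\le1$.

\begin{assumption}[kernel]\label{ass:kernel}
We have $k\ge0$ and $k(0+)>0$. There is a signed measure $\mu$ on $[0,\infty)$ with $k(t^2)=\mu([t,\infty))$ for all $t\ge0$ and $\int(1+\rho)^{m+2}|\mu|(d\rho)<\infty$.
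\end{assumption}

For a bounded kernel which is left-continuous and non-increasing on $(0,\infty)$, this just means $0<C_2<\infty$. The value $k(0)$ is free, so the graph may or may not have loops. As in \citet{THJ}, we decompose the kernel into balls:
\begin{equation}\label{eq:balls}
k_h(y,z)=h^{-m}\!\int\one_{B(y,\rho h)}(z)\,\mu(d\rho),\quad C_1=\omega_m\!\int\rho^m\mu(d\rho),\quad C_2=\frac{\omega_m}{m+2}\int\rho^{m+2}\mu(d\rho).
\end{equation}
Note also that $k(t^2)\le C(1+t)^{-m-2}$.

Let $M$ be an embedded $C^1$ submanifold and $x\in M\setminus\partial M$. Let $u=u(y)$ be the orthogonal projection of $y-x$ onto $T_xM\cong\R^m$. Near $x$, the submanifold is the graph of a $C^1$ map $\xi(u)$ with values in the normal space. We call a function \emph{$r$ times differentiable at $x$} if it equals a polynomial in $u$ up to $o(\norm u^r)$. Its gradient and its Laplacian at $x$ are those of the polynomial at $0$. For smooth data these are the usual ones, since the metric in these coordinates is $\delta_{ij}+O(\norm u^2)$.

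\begin{assumption}[at the point $x$]\label{ass:point}
The derivative $\xi'$ is differentiable at $0$, that is, $\xi'(u)=\Pi(u,\cdot)+o(\norm u)$ for a bilinear map $\Pi$. The density $p$ is $q$ times differentiable at $x$, and $p(x)>0$.
\end{assumption}

\begin{assumption}[away from $x$]\label{ass:global}
Either (a) $k$ vanishes outside some interval $[0,R_k^2]$, or (b) $N/\log n\to\infty$ and
\begin{equation}\label{eq:regular}
c\rho^m\le P(B(y,\rho))\le C\rho^m\qquad\text{for all }y\in M,\ 0<\rho\le1.
\end{equation}
\end{assumption}

Assumptions~\ref{ass:kernel}--\ref{ass:global} are the \emph{standard assumptions}. Condition \eqref{eq:regular} holds on a compact submanifold if $p$ is bounded above and below. Unless stated otherwise, $f$ is a bounded Borel function which is twice differentiable at $x$. For uniform statements we add the following.

\begin{assumption}\label{ass:unif}
The set $W\subset M\setminus\partial M$ is compact and has non-empty interior in $M$. Near $W$, the submanifold and $f$ are $C^2$, and $p$ is positive and $C^q$.
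\end{assumption}

Under Assumption~\ref{ass:unif} the Taylor remainders are uniform in $x\in W$. Hence so are all constants and $o(\cdot)$ terms in Sections~\ref{sec:conv}--\ref{sec:var}, apart from the $O(h^2)$ bound in Theorem~\ref{th:bias}. All suprema below are taken of jointly Borel functions and are therefore universally measurable.

Let $M_0$ be the part of the graph over a ball $\{\norm u\le r_0\}$, so small that $\norm{\xi'}\le1$ and $p(x)/2\le p\le2p(x)$ on it. In case (a) the Laplacians at $x$ depend only on the points in $B(x,3R_kh)$. We may therefore replace every sample point outside $M_0$ by an independent uniform point of a distant $m$-dimensional disc, on which we put $f=0$. The new law satisfies \eqref{eq:regular}. For uniform statements we do this for each of finitely many patches whose interiors cover $W$. So \emph{we assume \eqref{eq:regular} in both cases}. Its upper bound then holds for all $\rho>0$, and
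\begin{equation}\label{eq:degree}
0<c_0\le\bar d\le C_0\quad\text{on }M.
\end{equation}
It follows that $\bar w,\bar e,\bar v$ are also bounded above and below.

\subsection{Asymptotics of Euclidean Convolutions on $M$}\label{sec:conv}

Since the operator $A$ is applied up to three times, we need an expansion which can be iterated. We expand jointly in $h$ and $y-x$. Put $\tau=h+\norm{y-x}$.

\begin{definition}
A family of functions $F=F_h$ on $M$ has an \emph{expansion of order $r$} if $F_h(y)=Q(u,h^2)+o(\tau^r)$ as $\tau\to0$, where $Q(u,h^2)$ is a polynomial of degree at most $r$ in $(u,h)$. It is \emph{tame} if it is uniformly bounded and has an expansion of order $1$. In that case $|F_h(y)-Q(0,0)|\le C\tau$ on $M$, and we call $Q(0,0)$ its \emph{limit}.
\end{definition}

For $y\in M_0$ let $B_0(y,\rho)=\{z\in M_0:\norm{u(z)-u(y)}\le\rho\}$.

\begin{proposition}\label{pr:conv}
Let the standard assumptions hold.
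\begin{enumerate}
\item[(i)] There is a constant $\kappa$, depending only on $\Pi$, with the following property. If $F$ is uniformly bounded and $Fp$ has an expansion $Q$ of order $r\in\{1,2\}$, then
\[
AF(y)=C_1Q(u,h^2)+\frac{C_2}2h^2\big(\Delta_uQ+\kappa Q(0,0)\big)+o(\tau^r).
\]
\item[(ii)] For $y\in M_0$ and $\rho>0$ we have $P\big(B(y,\rho)\,\triangle\,B_0(y,\rho)\big)\le C\rho^m(\rho+\norm{y-x})$.
\item[(iii)] Let $M$ be $C^\infty$ near $x$ and $\int\rho^{m+4}|\mu|(d\rho)<\infty$. If $F$ is uniformly bounded and $Fp$ is a polynomial in $(u,h^2)$ up to $O(\tau^4)$, then so is $AF$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. By (i), the tame families are stable under $A$. They are also stable under products and smooth functions.

\subsection{The Bias Part}

\begin{theorem}\label{th:bias}
Under the standard assumptions, $\Delta_hf(x)\to\cL f(x)$ as $h\to0$. The difference is $O(h^2)$ if, in addition, $M$ is $C^\infty$ and $p,f$ are $C^4$ near $x$, and $\int\rho^{m+4}|\mu|(d\rho)<\infty$.
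\end{theorem}

\begin{proof}
By Proposition~\ref{pr:conv}(i) and \eqref{eq:degree}, the families $\bar d,\bar w,\bar e,\bar v$ have expansions of order $q$. At $h=0$ these reduce to the Taylor polynomials of $C_1p$, $(C_1p)^{-\lambda}$, $(C_1p)^{1-\lambda}$ and $(C_1p)^{-1/2}$.

Let $F$ be uniformly bounded with an expansion of order $2$ which reduces to $F_0$ at $h=0$. The expansion of $F(x)-F$ has no constant term and no term in $h^2$. Hence $(F(x)-F)\bar wp$ has an expansion of order $2$, even if $\bar wp$ has only one of order $1$. It is the Taylor polynomial of $(F_0(x)-F_0)C_1^{-\lambda}p^{1-\lambda}$. Proposition~\ref{pr:conv}(i) at $y=x$ gives
\begin{equation}\label{eq:bias}
h^{-2}A\big((F(x)-F)\bar w\big)(x)\ \longrightarrow\ -\frac{C_2}{2C_1^\lambda}\,p(x)^{1-\lambda}\Delta_sF_0(x).
\end{equation}
Taking $F=f$ proves the claim for (rw) and (u). For (n) take $F=f/\sqrt{\bar w\bar e}$, so that $F_0$ corresponds to $(C_1p)^{\lambda-1/2}f$, and use the identity
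\[
h^2\Delta_h^{\no}f(x)=\bar v(x)\,A\big((F(x)-F)\bar w\big)(x).
\]
Under the additional hypotheses, Proposition~\ref{pr:conv}(iii) shows that $h^2\Delta_hf(x)=b_0+b_1h^2+O(h^4)$. The convergence just proved forces $b_0=0$ and $b_1=\cL f(x)$.
\end{proof}

\subsection{The Variance Part}\label{sec:var}

Let $E=A_n-A$ and $G=(f(x)-f)/h$, so that $|G(y)|\le C\norm{y-x}/h$. We begin with a uniform bound. The inequalities (F1)--(F4) are stated in Appendix~\ref{app:facts}.

\begin{lemma}\label{le:vc}
Let $N\ge\log n$, $\eps_n=\sqrt{\log n/N}$, and let $\phi$ be a deterministic function with $|\phi|\le1$. With probability at least $1-n^{-2}$ we have $\sup_M|E\phi|\le C\eps_n$ and, under Assumption~\ref{ass:unif},
\[
\sup_{x\in W}|E(G\phi)(x)|\le C\eps_n,\qquad\sup_{x\in W}A_n|G|(x)\le C.
\]
\end{lemma}

\begin{proof}
The sets $U=B(y,\rho h)\cap\{\phi\in I\}\cap\{f\in I'\}$, with $y\in M$ and intervals $I,I'$, form a class of bounded VC dimension. By (F4) and \eqref{eq:regular}, with the stated probability they all satisfy
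\[
h^{-m}|P_n(U)-P(U)|\le C(1+\rho)^m\eps_n.
\]
On $B(x,\rho h)$ we have $|G|\le C\rho$, and the level sets of $G$ are level sets of $f$. Write $\phi$ and $G$ as integrals of the indicators of their level sets, and integrate over $\rho$ using \eqref{eq:balls}.
\end{proof}

At a fixed point we avoid the logarithm by using weighted norms. Put
\[
\ell(y)=1+\norm{y-x}/h,\qquad\norm\phi_\alpha=\sup_M|\phi|/\ell^\alpha.
\]
For a random variable $Y$ write $Y=\cO(b)$ if $\norm Y_{L^r}\le C_rb$ for all $r<\infty$. By H\"older's inequality, $\cO(b)\,\cO(b')=\cO(bb')$.

\begin{lemma}\label{le:moments}
Let $N\ge1$, $0\le\alpha\le2$, $\gamma>0$, and let $\phi$ be deterministic.
\begin{enumerate}
\item[(i)] $\norm{A\phi}_\alpha\le C\norm\phi_\alpha$ and $\norm{E\phi}_{\alpha+\gamma}=\cO(N^{-1/2}\norm\phi_\alpha)$. In particular $\norm{A_n\ell^\alpha}_{\alpha+\gamma}=\cO(1)$.
\item[(ii)] If $T$ is a deterministic linear operator with $\norm{T\chi}_\alpha\le C\norm\chi_\gamma$ for all $\chi$, then $\norm{ETE\phi}_{\alpha+\gamma}=\cO(\norm\phi_0/N)$.
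\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in B(y,\rho h)$ we have $\ell(z)\le(1+\rho)\ell(y)$. With \eqref{eq:balls} and \eqref{eq:regular} this gives the bound for $A$. Put
\[
E_i\phi=\frac1n\big(k_h(\cdot,X_i)\phi(X_i)-A\phi\big),\qquad E_I=\sum_{i\in I}E_i\quad\text{for }I\subset\{1,\dots,n\}.
\]
We prove the second bound in (i) for every $E_I$. Partition $\R^d$ into cubes of diameter $h$, and choose a point $y_D\in D\cap M$ in each cube $D$ which meets $M$. For fixed $\rho$ the balls $B(y,\rho h)$ with $y\in D$ lie in $B(y_D,(1+\rho)h)$. On this ball $|\phi|\le\norm\phi_\alpha\ell(y_D)^\alpha(2+\rho)^\alpha$. The number of sample points in it is binomial, hence $\cO(N(1+\rho)^m)$. By (F3), \eqref{eq:balls} and Minkowski's inequality,
\[
\Big\|\sup_{D\cap M}|E_I\phi|\Big\|_{L^r}\le C_r\frac{\norm\phi_\alpha\,\ell(y_D)^\alpha}{\sqrt N}\int(1+\rho)^{\alpha+m/2}|\mu|(d\rho).
\]
Divide by $\ell(y_D)^{\alpha+\gamma}$ and sum the $r$-th powers over $D$. Since $\sum_D\ell(y_D)^{-\gamma r}\le C$ for $r>d/\gamma$, and $\ell\ge\ell(y_D)/2$ on $D$, this proves (i).

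For (ii) we use the usual decoupling by a random partition \citep[see][]{DG}. The sum $\sum_{i\ne j}E_iTE_j\phi$ is the average of $4E_ITE_{I^c}\phi$ over all subsets $I$. Apply (i) to $E_I$, conditionally on $(X_j)_{j\notin I}$, and then to $E_{I^c}$. This gives the required bound for each $I$, and hence for the average. For the diagonal, $\norm{TE_i\phi}_\alpha\le C\norm{E_i\phi}_0\le C\norm\phi_0/N$. Therefore
\[
\Big|\sum_iE_iTE_i\phi\Big|\le\frac{C\norm\phi_0}N\big(A_n\ell^\alpha+A\ell^\alpha\big),
\]
and (i) completes the proof.
\end{proof}

The linear part of the fluctuation will be compared with its counterpart on the tangent space.

\begin{definition}
Let $\psi$ be bounded on $\R^m$ with $\int(1+\norm u)|\psi|\,du<\infty$. Put $\psi_h(y)=\psi(u(y)/h)$ on $M_0$ and $\psi_h=0$ elsewhere. A uniformly bounded family $\Psi_h$ has \emph{profile} $\psi$ if $\norm{\Psi_h-\psi_h}_{L^1(P)}=O(h^{m+1})$.
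\end{definition}

\begin{lemma}\label{le:profile}
\begin{enumerate}
\item[(i)] The family $h^mk_h(x,\cdot)$ has profile $C_1K$, and $h^mk_h(x,\cdot)G$ has profile $-C_1\inner{\nabla f(x),u}K$.
\item[(ii)] Let $\Psi_h$ have profile $\psi$, and let $\phi$ be tame with limit $b$. Then $\phi\Psi_h$ has profile $b\psi$, and $A\Psi_h$ has profile $C_1p(x)K*\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniform boundedness is clear in all cases.

(i) Replacing $G$ by $-\inner{\nabla f(x),u}/h$ changes it by at most $C\norm{y-x}^2/h$. This costs $Ch^{m+1}\int\rho^{m+2}|\mu|(d\rho)$ in $L^1(P)$. Next replace $B(x,\rho h)$ by $B_0(x,\rho h)$ in \eqref{eq:balls}. On both sets $\norm u\le\rho h$, so by Proposition~\ref{pr:conv}(ii) the cost is at most $C\int(1+\rho)(\rho h)^{m+1}|\mu|(d\rho)$.

(ii) The first claim follows from $|\phi-b|\le C\tau$ and $\int\tau|\psi_h|\,dP=O(h^{m+1})$. Since $k_h$ is symmetric, $A$ is bounded on $L^1(P)$, so for the second claim we may take $\Psi_h=\psi_h$. In $\int k_h(y,z)\psi_h(z)P(dz)$ we make three replacements.
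\begin{itemize}
\item The kernel $k_h(y,z)$ becomes $C_1h^{-m}K\big((u(y)-u(z))/h\big)\one_{M_0}(y)$. By Proposition~\ref{pr:conv}(ii) this costs $C\int(h+\norm{z-x})|\psi_h(z)|P(dz)$ in $L^1(P)$.
\item The measure $P(dz)$ becomes $p(x)\,du$. This costs $C\int\norm u\,|\psi(u/h)|\,du$.
\item The domain $\{\norm u\le r_0\}$ becomes $\R^m$. This costs $C\int_{\norm u>r_0}|\psi(u/h)|\,du$.
\end{itemize}
Each cost is $O(h^{m+1})$, and the result is $C_1p(x)(K*\psi)_h$.
\end{proof}

Let $\Omega_n$ be the event that $c_0/2\le d_n\le2C_0$ on $M\cap B(x,2R_kh)$ in case (a), and on $M$ in case (b). If $N/\log n\to\infty$, then $\Prob(\Omega_n^c)\le n^{-2}$ for large $n$ by Lemma~\ref{le:vc}. In case (a), $\Prob(\Omega_n)\to1$ as soon as $N\to\infty$, by Lemma~\ref{le:moments}(i). The following representation is the key step.

\begin{proposition}[Linearization]\label{pr:lin}
Let the standard assumptions hold and $N\ge1$. There are deterministic functions $\Psi_h$ and a random variable $R=\cO(1/N)$ such that, on $\Omega_n$,
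\[
h^q\big(\Delta_{h,n}f(x)-\Delta_hf(x)\big)=\frac1N\sum_{i=1}^n\big(\Psi_h(X_i)-\Ex\Psi_h(X_i)\big)+R.
\]
In the three cases $\Psi_h$ has the profile $\psi$ given by
\begin{align*}
\psi^{\rw}&=-\frac{\inner{\nabla f(x),u}}{p(x)}\Big(K-\frac\lambda2K^{*2}\Big),\qquad\psi^{\un}=(C_1p(x))^{1-2\lambda}\psi^{\rw},\\
\psi^{\no}&=-\frac{f(x)}{2p(x)}\big((1-\lambda)K-K^{*2}+\lambda K^{*3}\big).
\end{align*}
\end{proposition}

\begin{proof}
On $\Omega_n$, all values of $d_n,w_n,e_n$ which enter the Laplacian at $x$ lie in a fixed compact subinterval of $(0,\infty)$. We enlarge it to contain the values of $\bar d,\bar w,\bar e$. Outside this range we modify the maps $t^{-\lambda}$, $1/t$ and $(t/t')^{1/2}$ so that they become smooth and compactly supported. This changes neither $\Delta_h$ nor, on $\Omega_n$, $\Delta_{h,n}$. We prove the representation everywhere for the modified Laplacian.

\emph{Step 1: the remainder.} Call a random function $\Phi_n$ \emph{linearizable} if $\Phi_n=\Phi+L+R$ with the following properties. The family $\Phi$ is deterministic and tame. The function $L$ is a finite sum of terms
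\begin{equation}\label{eq:term}
\phi_0A\phi_1\cdots A\phi_jE\phi_{j+1},\qquad j\ge0,
\end{equation}
where the $\phi_i$ are tame multipliers and each operator acts on everything to its right. Finally, $\norm R_\gamma=\cO(1/N)$ for all $\gamma>0$. By Lemma~\ref{le:moments}(i), $\norm L_\gamma=\cO(N^{-1/2})$ for all $\gamma>0$.

This class contains the tame functions and is stable under multiplication by them. It is stable under smooth compactly supported functions of one or two variables. Indeed, the quadratic remainder in Taylor's formula is controlled by $\norm{|\Phi_n-\Phi|^2}_\gamma=\norm{\Phi_n-\Phi}_{\gamma/2}^2=\cO(1/N)$. The class is also stable under $A_n$, because
\begin{equation}\label{eq:step}
A_n\Phi_n=A\Phi+(E\Phi+AL)+(EL+A_nR).
\end{equation}
Here $EL$ is bounded by Lemma~\ref{le:moments}(ii), and $|A_nR|\le\norm R_\gamma A_n\ell^\gamma$ by the positivity of $k$. Thus $d_n,w_n,e_n,1/e_n,v_n$ and $A_n(fv_n)$ are linearizable.

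Since $\norm G_1\le C$, the same argument with $\alpha=1+\gamma\le2$ gives
\begin{equation}\label{eq:last}
A_n(G\Phi_n)(x)=A(G\Phi)(x)+E(G\Phi)(x)+A(GL)(x)+\cO(1/N).
\end{equation}
Now $h\Delta^{\rw}_{h,n}f(x)=A_n(Gw_n)(x)/e_n(x)$ and $h\Delta^{\un}_{h,n}f(x)=w_n(x)A_n(Gw_n)(x)$. Likewise $h^2\Delta^{\no}_{h,n}f(x)=f(x)-v_n(x)A_n(fv_n)(x)$. Multiplying the expansions at $x$ gives $h^q\Delta_hf(x)$, a part which is linear in $P_n-P$, and a remainder $\cO(1/N)$.

\emph{Step 2: the linear part.} By the symmetry of $k_h$, the value of \eqref{eq:term} at $x$ is $h^{-m}\int\Psi\,d(P_n-P)$ with
\[
\Psi=\phi_0(x)\,\phi_{j+1}A\phi_j\cdots A\phi_1\big[h^mk_h(x,\cdot)\big].
\]
By Lemma~\ref{le:profile}, its profile is found by replacing each $\phi_i$ by its limit, each $A$ by convolution with $C_1p(x)K$, and $E$ by $C_1K$.

If $\Phi$ has limit $b\neq0$, write the profile of the linear part of $\Phi_n$ as $b\,\beta(\Phi_n)/p(x)$. Then $\beta$ behaves like a logarithmic derivative under powers and products. By \eqref{eq:step}, $\beta(A_n\Phi_n)=K+K*\beta(\Phi_n)$. Hence
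\[
\beta(d_n)=K,\quad\beta(w_n)=-\lambda K,\quad\beta(e_n)=K-\lambda K^{*2},\quad\beta(v_n)=\tfrac12\big(\lambda K^{*2}-(1+\lambda)K\big).
\]
The limit of $\bar v$ is $(C_1p(x))^{-1/2}$. So the linear part of $v_nA_n(fv_n)$ has profile
\[
\frac{f(x)}{p(x)}\big(\beta(v_n)+K+K*\beta(v_n)\big)=-\psi^{\no}.
\]

In \eqref{eq:last} with $\Phi_n=w_n$, the starting function $h^mk_h(x,\cdot)$ is multiplied by $G$. Put $\chi=-\inner{\nabla f(x),u}K$. The linear part of $A_n(Gw_n)(x)$ has profile
\[
C_1(C_1p(x))^{-\lambda}(\chi-\lambda K*\chi),\qquad\text{where}\quad K*\chi=-\tfrac12\inner{\nabla f(x),u}K^{*2}.
\]
The linear parts of $1/e_n(x)$ and $w_n(x)$ are multiplied by $A(G\bar w)(x)$, which is $O(h)$ by \eqref{eq:bias}. They therefore contribute the profile $0$. Multiplying by the limit of $1/\bar e$ or of $\bar w$ gives $\psi^{\rw}$ and $\psi^{\un}$.
\end{proof}

In each case $p(x)\int\psi^2\,du$ is the number $\sigma^2$ of \eqref{eq:sigma}. The definition of a profile thus gives
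\begin{equation}\label{eq:variance}
\Var\Psi_h(X_1)=h^m(\sigma^2+O(h)),\qquad\Var\psi_h(X_1)=h^m(\sigma^2+O(h)).
\end{equation}
By \eqref{eq:balls}, the functions $K$ and $u_iK$ satisfy $\int|\varphi(u/t)-\varphi(u)|\,du\le C(t-1)$ for $1\le t\le2$. This property is preserved by convolution, so it holds for $\psi$. As $\psi$ is bounded,
\begin{equation}\label{eq:dilation}
\Ex\big(\psi_{th}(X_1)-\psi_h(X_1)\big)^2\le Ch^m(t-1),\qquad1\le t\le2.
\end{equation}

\subsection{Pointwise Consistency}

\begin{theorem}[Weak pointwise consistency]\label{th:weak}
Let the standard assumptions hold and $h_n\to0$.
\begin{enumerate}
\item[(i)] If $N\to\infty$, then $\sqrt{a_n}\,\big(\Delta_{h,n}f(x)-\Delta_hf(x)\big)\to\mathcal N(0,\sigma^2)$ in law.
\item[(ii)] If $a_n\to\infty$, then $\Delta_{h,n}f(x)\to\cL f(x)$ in probability. Conversely, if this convergence holds for all $f\in C_c^\infty(\R^d)$, then $a_n\to\infty$.
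\end{enumerate}
\end{theorem}

\begin{proof}
We have $\sqrt{a_n}=h^q\sqrt N$, $\Prob(\Omega_n)\to1$ and $\sqrt NR\to0$ in probability. The summands in Proposition~\ref{pr:lin} are bounded, and their total variance is $N(\sigma^2+o(1))$. Lindeberg's theorem gives (i), also along subsequences. The first half of (ii) follows with Theorem~\ref{th:bias}.

For the converse, suppose that $a_n$ is bounded along a subsequence. If $N\to\infty$ along it, choose $f$ with $\sigma>0$. Then (i) and Theorem~\ref{th:bias} contradict the convergence. Otherwise $N$ is bounded along a further subsequence, and we are in case (a). With probability bounded away from zero, $x$ then has no neighbor and $\Delta_{h,n}f(x)=0$. But $\cL f(x)\ne0$ if $f(y)=\norm{y-x}^2$ near $x$.
\end{proof}

For almost sure statements put
\[
Z_n=\frac1{\sqrt N}\sum_{i=1}^n\big(\psi_{h_n}(X_i)-\Ex\psi_{h_n}(X_i)\big).
\]
Suppose that $N\ge n^\eta$ for some $\eta>0$ and all large $n$. Then $\Prob(\Omega_n^c)$ and $\Prob(|R|>N^{-3/4})$ are summable. The function $\Psi_h-\psi_h$ is bounded and has second moment $O(h^{m+1})$. Hence (F1) and the Borel--Cantelli lemma give
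\begin{equation}\label{eq:as}
\sqrt{a_n}\,\big(\Delta_{h,n}f(x)-\Delta_hf(x)\big)=Z_n+O\big(\sqrt{h\log n}\big)+o(1)\qquad\text{almost surely}.
\end{equation}
The next lemma is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{le:tails}
Let $h_n\to0$ and $N\ge n^\eta$ for large $n$.
\begin{enumerate}
\item[(i)] Let $\eps>0$, and let $\vartheta>1$ be close enough to $1$. For every box $\mathcal B=[n_0,\vartheta n_0)\times[h_0,\vartheta h_0)$ with $n_0$ large, and all $1\le t\le\log^2n_0$,
\[
\Prob\Big(\max_{n:\,(n,h_n)\in\mathcal B}|Z_n|>(\sigma+\eps)\sqrt{2t}\Big)\le Ce^{-t}.
\]
\item[(ii)] Let $\sigma>0$ and $n_{j+1}\ge\Lambda n_j$ with $\Lambda>1$. If $t_j\to\infty$, $t_j=o(n_jh_{n_j}^m)$ and $\sum_je^{-t_j}=\infty$, then $\limsup_jZ_{n_j}/\sqrt{2t_j}\ge\sigma\sqrt{1-1/\Lambda}$ almost surely.
\end{enumerate}
\end{lemma}

\begin{theorem}[Strong pointwise consistency]\label{th:strong}
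Let the standard assumptions hold and $h_n\to0$.
\begin{enumerate}
\item[(i)] If $a_n\to\infty$, and if $\sigma>0$ or $\Gamma<\infty$, then almost surely
\[
\limsup_{n\to\infty}|\Delta_{h,n}f(x)-\cL f(x)|=\sigma\sqrt{2\Gamma}.
\]
\item[(ii)] We have $\Delta_{h,n}f(x)\to\cL f(x)$ almost surely for every $f$ if and only if $\Gamma=0$.
\item[(iii)] Let $N\ge n^\eta$ for large $n$ and $h_n=O(1/\log n)$. Let $h_{n'}/h_n$ be bounded above and below for $n\le n'\le2n$. Then almost surely
\[
\limsup_{n\to\infty}\sqrt{\frac{a_n}{2\log\log n}}\;\big|\Delta_{h,n}f(x)-\Delta_hf(x)\big|=\sigma.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Once $a_n\ge1$, we have $N\ge n^{2q/(m+2q)}$ and $h/a_n\le n^{-1/(m+2q)}$. So \eqref{eq:as} and Theorem~\ref{th:bias} give
\[
\Delta_{h,n}f(x)-\cL f(x)=Z_n/\sqrt{a_n}+o(1)\qquad\text{almost surely}.
\]
Let $a_j^*$ be the minimum of $a_n$ over the block $2^j\le n<2^{j+1}$.

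For the upper bound let $c>\Gamma$ and $\eps>0$. Take $\vartheta=2^{1/\nu}$ with a large integer $\nu$, and tile the $(n,h)$ quadrant by the boxes whose corners are powers of $\vartheta$. For a box $\mathcal B$ which contains some $(n,h_n)$, let $a_{\mathcal B}$ be the least value of $a_n$ in it, and put $t_{\mathcal B}=\min(ca_{\mathcal B},\log^2n_0)$.

For each $i\ge0$, at most $C$ boxes over the $j$-th block satisfy $2^ia_j^*\le a_{\mathcal B}<2^{i+1}a_j^*$. This is because these inequalities confine $h$ to an interval of bounded ratio. Also, at most $2^j$ boxes over the block are occupied. For large $j$ the sum of $e^{-t_{\mathcal B}}$ over them is therefore at most
\[
C\sum_{i\ge0}e^{-c2^ia_j^*}+2^je^{-(j\log2)^2}\le C'e^{-ca_j^*}+2^{-j},
\]
which is summable in $j$. By Lemma~\ref{le:tails}(i), almost surely $|Z_n|\le(\sigma+\eps)\sqrt{2ca_n}$ for all large $n$.

For the lower bound let $\sigma>0$ and $0<c<\Gamma$. Choose $n_j$ in the $j$-th block with $a_{n_j}=a_j^*$, and put $t_j=ca_j^*$. Then $t_j=o(n_jh_{n_j}^m)$, since $h\to0$. For every $\nu\ge2$ the series $\sum e^{-t_j}$ diverges along some residue class modulo $\nu$. Lemma~\ref{le:tails}(ii) with $\Lambda=2^{\nu-1}$ gives
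\[
\limsup_nZ_n/\sqrt{a_n}\ge\sigma\sqrt{2c(1-2^{1-\nu})}.
\]
Let $\nu\to\infty$ and $c\uparrow\Gamma$.

(ii) If $\Gamma=0$, then $a_n\to\infty$ and (i) applies. Conversely, almost sure convergence implies $a_n\to\infty$ by Theorem~\ref{th:weak}. Then (i), for a function with $\sigma>0$, gives $\Gamma=0$.

(iii) By \eqref{eq:as} it suffices to consider $Z_n$. Now only a bounded number of boxes over each block is occupied. Apply Lemma~\ref{le:tails}(i) with $t=(1+\eps)\log\log n_0$. For the lower bound apply Lemma~\ref{le:tails}(ii) with $n_j=2^{\nu j}$ and $t_j=\log\log n_j$, and let $\nu\to\infty$.
\end{proof}

\subsection{Uniform Consistency}

\begin{theorem}[Uniform consistency]\label{th:uniform}
Let the standard assumptions and Assumption~\ref{ass:unif} hold, and let $h_n\to0$. Put $D_n=\sup_W|\Delta_{h,n}f-\Delta_hf|$.
\begin{enumerate}
\item[(i)] If $N/\log n\to\infty$, then $D_n=O\big(\sqrt{\log n/a_n}\big)$ almost surely.
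\item[(ii)] If $N\ge n^\eta$ and $\sigma>0$ at some interior point of $W$, then $D_n\ge c\sqrt{\log(1/h)/a_n}$ with probability tending to one.
\item[(iii)] We have $\sup_W|\Delta_{h,n}f-\cL f|\to0$ for every $f$, in probability or almost surely, if and only if $a_n/\log n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma~\ref{le:vc} to multiples of $1$, $\bar w$ and $f\bar v$. Almost surely, for large $n$, we get $\sup_M|d_n-\bar d|\le C\eps_n$. By \eqref{eq:degree} the same bound holds for $w_n-\bar w$. It then holds for $e_n-\bar e=A_n(w_n-\bar w)+E\bar w$, for $v_n-\bar v$, and for
\[
A_n(fv_n)-A(f\bar v)=A_n\big(f(v_n-\bar v)\big)+E(f\bar v).
\]
In the same way $A_n(Gw_n)(x)-A(G\bar w)(x)=A_n\big(G(w_n-\bar w)\big)(x)+E(G\bar w)(x)$ is $O(\eps_n)$ uniformly on $W$. Hence $h^qD_n=O(\eps_n)$.

(ii) We use the second moment of a mixture of likelihood ratios, as is common for lower bounds in testing. Choose $J\asymp h^{-1/2}$ points $x_j\in W$ at mutual distances at least $2\sqrt h$, in a fixed set on which $\sigma$ is bounded below. Let $\Psi^{(j)}$ be the function $\Psi_h$ of Proposition~\ref{pr:lin} at $x_j$, minus its mean. Put $U_j=\sum_{i\le n}\Psi^{(j)}(X_i)$.

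Since profiles have a finite first moment, the integral of $|\Psi_h|$ outside $B(x_j,\sqrt h)$ is $O(h^{m+1/2})$. Together with \eqref{eq:variance} this gives
\[
|\Psi^{(j)}|\le C,\qquad ch^m\le\Ex(\Psi^{(j)})^2\le Ch^m,\qquad|\Ex\Psi^{(j)}\Psi^{(l)}|\le Ch^{m+1/2}\quad(j\ne l).
\]
Let $t=\delta\sqrt{\log(1/h)/N}$, which tends to zero. Let $\mathbb Q_j$ be the law of the sample with density $L_j=\prod_{i\le n}(1+t\Psi^{(j)}(X_i))$ with respect to $\Prob$. Then
\[
\Ex L_jL_l=\big(1+t^2\,\Ex\Psi^{(j)}\Psi^{(l)}\big)^n.
\]
This is $1+o(1)$ for $j\ne l$. For $j=l$ it is at most $h^{-C\delta^2}$, which is $o(J)$ if $\delta$ is small. So $J^{-1}\sum_jL_j\to1$ in $L^2$.

Under $\mathbb Q_j$ the variable $U_j$ has mean at least $ctN$ and variance at most $CN=o(t^2N^2)$. Hence the event $\{\max_jU_j\ge ctN/2\}$ has probability tending to one under $J^{-1}\sum_j\mathbb Q_j$, and therefore also under $\Prob$. With probability tending to one, the events $\Omega_n$ hold and the remainders are at most $N^{-3/4}=o(t)$ at all $J\le n$ points. Proposition~\ref{pr:lin} then gives $h^qD_n\ge ct/4$.

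(iii) The convergence in Theorem~\ref{th:bias} is uniform on $W$, so sufficiency follows from (i). Conversely, uniform convergence in probability implies $a_n\to\infty$ by Theorem~\ref{th:weak}, and hence $N\ge n^\eta$. If $a_n\le C\log n$ along a subsequence, then $\log(1/h)\ge c\log n$ along it. This contradicts (ii) for a suitable $f$.
\end{proof}

\appendix

\section{Inequalities from Probability Theory}\label{app:facts}

Let $Y_i$ be finitely many independent centered variables with $|Y_i|\le b$ and $\sum\Var Y_i=V$.
\begin{enumerate}
\item[(F1)] Bernstein's inequality: $\Prob\big(|\sum Y_i|>\sqrt{2Vt}+bt\big)\le2e^{-t}$ for all $t>0$.
\item[(F2)] Kolmogorov's lower bound \citep[Lemma 8.1]{LT}: for each $\gamma>0$ there is $\eps>0$ such that $\Prob(\sum Y_i>y)\ge\exp\big(-(1+\gamma)y^2/(2V)\big)$ whenever $\sqrt V/\eps\le y\le\eps V/b$.
\end{enumerate}
Let $\mathcal U$ be a suitably measurable class of sets of finite VC dimension. The constants below depend on $\mathcal U$ only through this dimension. Balls form such a class, and so do the sets $\{\phi\in I\}$ for a fixed function $\phi$ and intervals $I$. The property is preserved under intersections of a fixed number of classes.
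\begin{enumerate}
\item[(F3)] If all $U\in\mathcal U$ lie in $U_0$ and $|\phi|\le b$ on $U_0$, then \citep[Theorems 2.6.7 and 2.14.1]{VW}
\[
\Big\|\sup_{U\in\mathcal U}\Big|n\int_U\phi\,d(P_n-P)\Big|\,\Big\|_{L^r}\le C_r\,b\,\big\|(nP_n(U_0))^{1/2}\big\|_{L^r},\qquad1\le r<\infty.
\]
\item[(F4)] The relative Vapnik--Chervonenkis inequalities \citep[see][]{BBL}: for $n\ge2$, with probability at least $1-n^{-2}$, all $U\in\mathcal U$ satisfy
\[
|P_n(U)-P(U)|\le C\Big(\sqrt{P(U)\log n/n}+\log n/n\Big).
\]
\end{enumerate}

\section{Proofs and Lemmas}\label{app:proofs}

\subsection*{Proof of Proposition~\ref{pr:conv}}

Put $\tau'=\tau+\rho$, and first let $\tau'\to0$, so that $B(y,\rho)\cap M\subset M_0$. Let $z\in M_0$ have the coordinate $u+t\theta$, where $u=u(y)$, $0\le t\le\rho$, and $\theta$ lies on the unit sphere $\mathbb S$ of $\R^m$. Integrating $\xi'$ along the segment gives $\xi(u+t\theta)-\xi(u)=t\,\Pi(u+t\theta/2,\theta)+t\,o(\tau')$. Hence
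\[
\norm{z-y}=t\Big(1+\tfrac12\norm{\Pi(u+t\theta/2,\theta)}^2+o(\tau'^2)\Big).
\]
Moreover $\norm{z-y}\ge\norm{u(z)-u}$ for all $z$. So in coordinates $B(y,\rho)\cap M$ lies between two regions of the form
\begin{equation}\label{eq:region}
t\le\rho\Big(1-\tfrac12\norm{\Pi(u+\rho\theta/2,\theta)}^2\pm o(\tau'^2)\Big).
\end{equation}
This proves (ii) when $\rho+\norm{y-x}$ is small. Otherwise (ii) holds because both sets have measure at most $C\rho^m$.

For (i), note that the volume element is $1+\frac12\norm{\Pi(u,\cdot)}_{\mathrm{HS}}^2+o(\norm u^2)$, with the Hilbert--Schmidt norm. For $r=2$, \eqref{eq:region} yields
\[
\int_{B(y,\rho)}F\,dP=\int_{\norm\zeta\le\rho}Q(u+\zeta,h^2)\,d\zeta+\tfrac12Q(0,0)H+o(\rho^m\tau'^2),
\]
where
\[
H=\int_{\norm\zeta\le\rho}\norm{\Pi(u+\zeta,\cdot)}_{\mathrm{HS}}^2\,d\zeta-\rho^m\int_{\mathbb S}\norm{\Pi(u+\rho\theta/2,\theta)}^2\,d\theta.
\]
The terms of $H$ which are quadratic in $u$ cancel, because $\int_{\mathbb S}\theta_i\theta_j\,d\theta=\omega_m\delta_{ij}$. The terms which are linear in $u$ are odd in $\zeta$ or $\theta$ and vanish. Thus $H=\kappa\,\omega_m\rho^{m+2}/(m+2)$ for a constant $\kappa$, and
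\begin{equation}\label{eq:ballint}
\int_{B(y,\rho)}F\,dP=\omega_m\rho^m\Big[Q(u,h^2)+\frac{\rho^2}{2(m+2)}\big(\Delta_uQ+\kappa Q(0,0)\big)+o(\tau'^r)\Big].
\end{equation}
For $r=1$ the same formula holds with the term in $\rho^2$ omitted.

If $\tau'$ is bounded away from zero, the error in the bracket is $O(\tau'^r)$, by \eqref{eq:regular} and the boundedness of $F$. So it is always at most $\epsilon(\tau')\tau'^r$, with a bounded non-decreasing function $\epsilon$ such that $\epsilon(0+)=0$. Apply \eqref{eq:ballint} with radius $\rho h$ and integrate using \eqref{eq:balls}. The total error is at most
\[
C\tau^r\int\rho^m(1+\rho)^r\,\epsilon\big((1+\rho)\tau\big)\,|\mu|(d\rho),
\]
which is $o(\tau^r)$ by dominated convergence. This proves (i).

For (iii), allow $t$ to have either sign. Then $\norm{z-y}=|t|\,b(u,t,\theta)$, where
\[
b=\Big(1+\Big\|\int_0^1\xi'(u+t't\theta)\,\theta\,dt'\Big\|^2\Big)^{1/2}
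\]
is smooth and invariant under $(t,\theta)\mapsto(-t,-\theta)$. By the implicit function theorem, the equation $tb=\rho$ has the solution $t=\rho\,\tilde b(u,\rho,\theta)$, with $\tilde b$ smooth and invariant under $(\rho,\theta)\mapsto(-\rho,-\theta)$. Let $\mathcal J$ be the volume element. For a polynomial $Q$,
\[
\rho^{-m}\int_{B(y,\rho)\cap M}Q\,dV=\int_{\mathbb S}\int_0^{\tilde b}(Q\mathcal J)(u+\rho t\theta)\,t^{m-1}\,dt\,d\theta
\]
is therefore smooth in $(u,\rho)$ and even in $\rho$. Consequently $\rho^{-m}\int_{B(y,\rho)}F\,dP$ is a polynomial in $(u,h^2,\rho^2)$, of degree at most $3$ in $(u,h,\rho)$, up to $O(\tau'^4)$. As before, this bound extends to all $\tau'$, and we integrate using \eqref{eq:balls}. \qed

\subsection*{Proof of Lemma~\ref{le:tails}}

For real $n'$ put $S(n',h)=\sum_{i\le n'}\big(\psi_h(X_i)-\Ex\psi_h(X_i)\big)$.

(i) We use dyadic chaining. We may assume that the box is occupied. Then $h_0$ is small and $N_0=n_0h_0^m\ge cn_0^\eta$. For $0\le l\le l_0=\lceil\log_2n_0\rceil$, divide the box into $4^l$ congruent cells. Join the corner $(n_0,h_0)$ to each point $(n,h_n)\in\mathcal B$ through the lower left corners of the cells which contain that point. The last link, to $(n,h_n)$ itself, is given the level $l_0+1$.

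There are at most $4^l$ links of level $l$, for every $1\le l\le l_0+1$. By \eqref{eq:variance} and \eqref{eq:dilation}, the increment of $S$ along such a link is a sum of independent centered variables, bounded by $C$, with total variance at most $C(\vartheta-1)2^{-l}N_0+C$. Apply (F1) with $t+2l$ to each link of level $l$, and with $t$ to $S(n_0,h_0)$. Since $4<e^2$, the exceptional probability is at most $Ce^{-t}$. Outside the exceptional event,
\[
\max_{(n,h_n)\in\mathcal B}|S(n,h_n)|\le(\sigma+o(1))\sqrt{2N_0t}+C\sqrt{(\vartheta-1)N_0t}+Cl_0(t+l_0),
\]
where $C$ does not depend on $\vartheta\le2$. The last term is $O(\log^3n_0)=o(\sqrt{N_0})$. As $N\ge N_0$ in the box, the claim follows.

(ii) Write $N_j=n_jh_{n_j}^m$ and $S(n_j,h_{n_j})=S_j'+S_j''$, where $S_j'=S(n_{j-1},h_{n_j})$. The variables $S_j''$ are independent, and their variances lie between $(1-1/\Lambda)(\sigma^2+o(1))N_j$ and $CN_j$. Fix $0<\sigma'<\sigma\sqrt{1-1/\Lambda}$, and define
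\[
\mathcal E_j=\big\{S_j''>\sigma'\sqrt{2N_jt_j}\big\},\qquad\mathcal G_j=\big\{S_j'\ge-t_j^{1/4}\sqrt{N_j}\big\}.
\]
By (F2), $\Prob(\mathcal E_j)\ge e^{-t_j}$ for large $j$. So infinitely many $\mathcal E_j$ occur almost surely. By Chebyshev's inequality, $\Prob(\mathcal G_j)\to1$.

The event $\mathcal G_j$ is independent of $(\mathcal E_l)_{l\ge j}$. Decomposing according to the last $j\in[j_0,j_1]$ for which $\mathcal E_j$ occurs, we get
\[
\Prob\Big(\bigcup_{j=j_0}^{j_1}\mathcal E_j\cap\mathcal G_j\Big)\ge\inf_{j\ge j_0}\Prob(\mathcal G_j)\cdot\Prob\Big(\bigcup_{j=j_0}^{j_1}\mathcal E_j\Big).
\]
Let $j_1\to\infty$ and then $j_0\to\infty$. Almost surely $\mathcal E_j\cap\mathcal G_j$ occurs infinitely often, and so $\limsup_jZ_{n_j}/\sqrt{2t_j}\ge\sigma'$. \qed

\begin{thebibliography}{99}

\bibitem[Akwei et~al.(2025)]{ART}
B.~Akwei, L.~Rogers and A.~Teplyaev (2025).
Distributional convergence of the empirical Laplacians with integral kernels on domains with boundaries. arXiv:2503.05633.

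\bibitem[Bae and Polonik(2026)]{BP}
E.~Bae and W.~Polonik (2026).
Kernel smoothing on manifolds. arXiv:2601.16777.

\bibitem[Belkin and Niyogi(2005)]{BN}
M.~Belkin and P.~Niyogi (2005).
Towards a theoretical foundation for Laplacian-based manifold methods. In \emph{Proc.\ 18th Conference on Learning Theory}.

\bibitem[Bousquet et~al.(2004)]{BBL}
O.~Bousquet, S.~Boucheron and G.~Lugosi (2004).
Introduction to statistical learning theory. In \emph{Advanced Lectures on Machine Learning}, 169--207. Springer.

\bibitem[Calder and Garc\'ia Trillos(2022)]{CG}
J.~Calder and N.~Garc\'ia Trillos (2022).
Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs. \emph{Appl.\ Comput.\ Harmon.\ Anal.} 60, 123--175.

\bibitem[Cheng and Wu(2022)]{CW}
X.~Cheng and N.~Wu (2022).
Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation. \emph{Appl.\ Comput.\ Harmon.\ Anal.} 61, 132--190.

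\bibitem[Coifman and Lafon(2006)]{CL}
R.~Coifman and S.~Lafon (2006).
Diffusion maps. \emph{Appl.\ Comput.\ Harmon.\ Anal.} 21, 5--30.

\bibitem[Deheuvels(1974)]{Deh}
P.~Deheuvels (1974).
Conditions n\'ecessaires et suffisantes de convergence ponctuelle presque s\^ure et uniforme presque s\^ure des estimateurs de la densit\'e. \emph{C.~R.\ Acad.\ Sci.\ Paris S\'er.~A} 278, 1217--1220.

\bibitem[de~la Pe\~na and Gin\'e(1999)]{DG}
V.~de~la Pe\~na and E.~Gin\'e (1999).
\emph{Decoupling: From Dependence to Independence}. Springer.

\bibitem[Devroye and Penrod(1984)]{DP}
L.~Devroye and C.~S. Penrod (1984).
The consistency of automatic kernel density estimates. \emph{Ann.\ Statist.} 12, 1231--1249.

\bibitem[Gin\'e and Koltchinskii(2006)]{GK}
E.~Gin\'e and V.~Koltchinskii (2006).
Empirical graph Laplacian approximation of Laplace--Beltrami operators: large sample results. In \emph{High Dimensional Probability}, IMS Lecture Notes Monogr.\ Ser.\ 51, 238--259.

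\bibitem[Gu\'erin et~al.(2022)]{GNT}
H.~Gu\'erin, D.-T. Nguyen and V.~C. Tran (2022).
Strong uniform convergence of Laplacians of random geometric and directed kNN graphs on compact manifolds. arXiv:2212.10287.

\bibitem[Hall(1981)]{Hall}
P.~Hall (1981).
Laws of the iterated logarithm for nonparametric density estimators. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} 56, 47--61.

\bibitem[Hein et~al.(2007)]{HAL}
M.~Hein, J.-Y. Audibert and U.~von Luxburg (2007).
Graph Laplacians and their convergence on random neighborhood graphs. \emph{J.\ Mach.\ Learn.\ Res.} 8. arXiv:math/0608522.

\bibitem[Ledoux and Talagrand(1991)]{LT}
M.~Ledoux and M.~Talagrand (1991).
\emph{Probability in Banach Spaces}. Springer.

\bibitem[Prokhorov(1959)]{Pro}
Yu.~V. Prokhorov (1959).
Some remarks on the strong law of large numbers. \emph{Theory Probab.\ Appl.} 4, 204--208.

\bibitem[Silverman(1978)]{Sil}
B.~W. Silverman (1978).
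Weak and strong uniform consistency of the kernel estimate of a density and its derivatives. \emph{Ann.\ Statist.} 6, 177--184.

\bibitem[Singer(2006)]{Sin}
A.~Singer (2006).
From graph to manifold Laplacian: the convergence rate. \emph{Appl.\ Comput.\ Harmon.\ Anal.} 21, 128--134.

\bibitem[Ting et~al.(2010)]{THJ}
D.~Ting, L.~Huang and M.~I. Jordan (2010).
An analysis of the convergence of graph Laplacians. In \emph{Proc.\ 27th International Conference on Machine Learning}, 1079--1086.

\bibitem[van der Vaart and Wellner(1996)]{VW}
A.~W. van der Vaart and J.~A. Wellner (1996).
\emph{Weak Convergence and Empirical Processes}. Springer.

\end{thebibliography}

\end{document}
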